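\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Bb}{\mathcal B}
\newcommand{\Hh}{\mathcal H}
\newcommand{\Kk}{\mathcal K}
\newcommand{\Oo}{\mathcal O}
\newcommand{\Tt}{\mathcal T}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\vtimes}{\mathbin{\overline{\otimes}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Factorisation of nuclear homomorphisms]
{Nuclear homomorphisms which do not factor through nuclear $C^*$-algebras}
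\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a separable exact $C^*$-algebra. We show that a nuclear
$*$-homomorphism defined on $A$ need not factor through any nuclear
$C^*$-algebra, and need not even be a composition of two nuclear
$*$-homomorphisms. Such homomorphisms exist on the reduced $C^*$-algebra of
every countable exact group containing $\FF_2$. For $\FF_2$ itself, the
canonical embedding in a crossed product of the Toeplitz algebra is an example.
We also obtain a weakly nuclear inclusion of factors with no injective
intermediate algebra, and a $C^*$-subalgebra which is locally approximated by
finite-dimensional subalgebras of its ambient algebra but lies in no nuclear
subalgebra.
\end{abstract}

\maketitle

\section{Introduction}

In the 1970s, Choi and Effros \cite{CE} and Kirchberg \cite{Ki} proved that a
$C^*$-algebra is nuclear precisely when its identity map factors approximately
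through matrix algebras by completely positive contractions. Maps with this
approximation property are called nuclear. When $A$ is separable and exact,
the nuclear $*$-homomorphisms defined on $A$ behave in many respects as though
$A$ were nuclear. They satisfy the same uniqueness theorems \cite{Gabe}, and
the same estimates on nuclear dimension \cite{BGSW}.

The obvious way for a $*$-homomorphism $\theta \colon A \to C$ to be nuclear is
for it to factor, by $*$-homomorphisms, through a nuclear $C^*$-algebra.
Equivalently, there is a nuclear $C^*$-algebra $B$ with
$\theta(A) \subset B \subset C$. Kirchberg's theorem that every separable exact
$C^*$-algebra embeds in $\Oo_2$ \cite{KP} provides an abundance of such maps.
Indeed, if $C$ is unital, simple and $\Oo_2$-stable, then every unital nuclear
embedding of $A$ in $C$ is approximately unitarily equivalent to one of them.
This raises the following factorisation problem.
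\begin{quote}
\emph{Does every nuclear $*$-homomorphism on a separable exact $C^*$-algebra
factor through a nuclear $C^*$-algebra?}
\end{quote}

The best-known instance is due to Ozawa \cite{Oz07}. The inclusion of an exact
$C^*$-algebra $A$ in its injective envelope is nuclear. Ozawa conjectured that
there is always a nuclear algebra between the two, and proved this for reduced
free group $C^*$-algebras. Kalantar and Kennedy \cite{KK} proved it for the
reduced $C^*$-algebras of all discrete exact groups. Small nuclear algebras
containing these have also been constructed by Suzuki \cite{Su} and by Bassi and
R\u{a}dulescu \cite{BR}. In the opposite direction, Kirchberg and Wassermann
\cite{KW} found a separable nuclear operator system which has no unital complete
order embedding in a nuclear $C^*$-algebra. Their result concerns completely
positive maps. For $*$-homomorphisms we know of no earlier counterexample to
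the problem above, nor of a printed formulation of it in this generality.

We show that the answer is negative. Our main result,
Theorem~\ref{thm:main}, applies to every unital exact $C^*$-algebra $A$ which
contains $C^*_r(\FF_2)$ unitally and has a state invariant under conjugation by
$\FF_2$. It produces a nuclear $*$-homomorphism on $A$ which is not a
composition of two nuclear $*$-homomorphisms, and which retains this property
when the target is tensored with any unital $C^*$-algebra. The simplest example
is explicit. A lattice $\Gamma$ in $\SU(1,1)$ acts on the Toeplitz algebra $\Tt$
by M\"obius transformations. The inclusion
\[
C^*_r(\Gamma) \subset \Tt \rtimes_r \Gamma
\]
is nuclear, and there is no nuclear $C^*$-algebra between these two algebras.
Our targets are not injective envelopes, so we do not decide Ozawa's conjecture
itself.

The obstruction comes from the splitting $L^2(\TT) = H^2 \oplus H^2_-$, which is
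invariant under a unitary representation $U = u \oplus v$ of $\Gamma$.
Compressing the nuclear algebra $C(\TT) \rtimes \Gamma$ to $H^2$ gives nuclear
maps. If one of these factored through a nuclear algebra $B$, then both $B''$ and
$B'$ would receive equivariant completely positive maps from $C(\TT)$. We show
that on a copy of $u$ each such map must be the Toeplitz map. Toeplitz operators
do not commute, and the two maps can have commuting ranges only if the Hilbert
space also contains the discarded half $v$. We arrange that it does not.

Arguments based on uniqueness of equivariant maps from a boundary go back to
Furstenberg. They are central to \cite{Oz07, KK} and to Hartman and Kalantar's
work on tight inclusions \cite{HK}. That a tempered representation can occupy
just one half of its boundary realisation is a phenomenon which Kuhn and Steger
call oddity in their work on free groups (see \cite{KS}). In \cite{Oz07, KK}
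uniqueness is used to locate a nuclear intermediate algebra, whereas here it is
used to exclude one.

\vskip1ex

After fixing notation in Section~\ref{sec:prelim}, we determine the equivariant
maps from $C(\TT)$ to $\Bb(H^2)$ in Section~\ref{sec:maps} and derive the
obstruction to commuting pairs. Section~\ref{sec:main} contains the construction
and the main theorem. In Section~\ref{sec:examples} we apply it to group
$C^*$-algebras, to the Toeplitz algebra, to free group factors and to local
approximation by finite-dimensional subalgebras. Two standard extension lemmas
are recorded in an appendix.

\section{Preliminaries}\label{sec:prelim}

Our general references are \cite{Black, BO}. We abbreviate ``unital completely
positive'' to ucp. The symbols $\otimes$ and $\vtimes$ denote the spatial tensor
products of $C^*$-algebras and of von Neumann algebras. Inner products are
linear in the first variable, and Hilbert spaces are nonzero.

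\subsection{Nuclear maps}\label{subsec:nuclear}

A map $\theta \colon A \to C$ of $C^*$-algebras is \emph{nuclear} if it is a
point-norm limit of compositions $A \to M_n \to C$ of completely positive
contractions. If $C$ is a von Neumann algebra and the limit is only required to
be point-ultraweak, then $\theta$ is \emph{weakly nuclear}. A von Neumann algebra
$Q \subset \Bb(\Hh)$ is \emph{injective} if there is a conditional expectation
of $\Bb(\Hh)$ onto $Q$. We use the following facts.
\begin{enumerate}
\item[(F1)] If $Q$ is injective, then so is $Q'$ \cite[Section~IV.2.2]{Black},
and the identity map of $Q$ is weakly nuclear \cite[Section~9.3]{BO}.
\item[(F2)] If $A$ is unital and exact, then every ucp map $A \to \Bb(\Hh)$ is
nuclear. This follows from \cite[Theorem~3.9.1]{BO} and Arveson's extension
theorem. Hence every ucp map from $A$ to an injective von Neumann algebra is
nuclear.
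\item[(F3)] A ucp map which restricts to a $*$-homomorphism on a
$C^*$-subalgebra is a bimodule map over that subalgebra
\cite[Proposition~1.5.7]{BO}.
\end{enumerate}

\subsection{The Hardy representation}

The group $\SU(1,1) \cong \SL(2,\RR)$ acts on the circle $\TT$ by M\"obius
transformations, and on $C(\TT)$ by $(g \cdot f)(z) = f(g^{-1}z)$. It has a
strongly continuous unitary representation $U$ on $L^2(\TT)$ given by
\begin{equation}\label{eq:U}
(U_g\xi)(z) = \frac{1}{\bar b z + \bar a}\,
\xi\Big(\frac{az+b}{\bar b z + \bar a}\Big),
\qquad\text{where } g^{-1} = \begin{pmatrix} a & b\\ \bar b & \bar a\end{pmatrix}.
\end{equation}
The multiplication operators satisfy $U_g M_f U_g^* = M_{g \cdot f}$.

Let $e_n(z) = z^n$. Let $H^2$ be the closed span of $\{e_n \mid n \ge 0\}$, and
let $H^2_-$ be its orthogonal complement. Since $|a| > |b|$ in \eqref{eq:U},
the subspace $H^2$ is invariant. So $U = u \oplus v$, where $u$ acts on $H^2$
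and $v$ acts on $H^2_-$. We write $T_f$ and $T^-_f$ for the compressions of
$M_f$ to these subspaces, and $S = T_z$ for the unilateral shift. Then
$u_g T_f u_g^* = T_{g \cdot f}$.

The antiunitary involution $(J\xi)(z) = \bar z\,\overline{\xi(z)}$ interchanges
$H^2$ and $H^2_-$, and satisfies $J M_f J = M_{\bar f}$. It commutes with each
$U_g$, because $JU_g\xi$ and $U_gJ\xi$ both take the value
$(az+b)^{-1}\overline{\xi(g^{-1}z)}$ at $z \in \TT$.

\subsection{Lattices and equivariant maps}

Throughout, $\Gamma$ is a lattice in $\SU(1,1)$. One may take
$\Gamma \cong \FF_2$, since $\SL(2,\ZZ)$ contains $\FF_2$ with finite index. The
circle is the quotient of $\SU(1,1)$ by a closed amenable subgroup, so $\Gamma$
acts amenably on it \cite[Theorem~5.4.1]{BO}. Hence the full and reduced crossed
products coincide and are nuclear \cite[Theorem~4.3.4]{BO}. We denote this
algebra by $C(\TT) \rtimes \Gamma$. It contains $C^*_r(\Gamma)$ canonically.

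A unitary representation of $\Gamma$, on a Hilbert space or in a unital
$C^*$-algebra, is \emph{tempered} if it extends to a $*$-homomorphism on
$C^*_r(\Gamma)$. Given a unitary representation $\pi$ of $\Gamma$ on $\Hh$, a
\emph{$\pi$-equivariant map} is a ucp map $\Phi \colon C(\TT) \to \Bb(\Hh)$ such
that
\[
\Phi(\gamma \cdot f) = \pi_\gamma \Phi(f) \pi_\gamma^*
\quad\text{for all $\gamma \in \Gamma$ and $f \in C(\TT)$.}
\]
We keep the letters $U$, $u$ and $v$ for the restrictions of these
representations to $\Gamma$.

\section{Analysis of the equivariant maps}\label{sec:maps}

The aim of this section is Theorem~\ref{thm:no pair}, which says that certain
representations admit no two equivariant maps with commuting ranges. We first
show that $u$ admits only one equivariant map, starting with equivariance for
the whole Lie group.

\begin{lemma}\label{lem:Lie}
Let $\Phi \colon C(\TT) \to \Bb(H^2)$ be a ucp map such that
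$\Phi(g \cdot f) = u_g \Phi(f) u_g^*$ for all $g \in \SU(1,1)$ and
$f \in C(\TT)$. Then $\Phi(z) = S$.
\end{lemma}

\begin{proof}
Take $a = e^{it}$ and $b = 0$ in \eqref{eq:U}. Then
$u_g e_n = e^{i(2n+1)t}e_n$ and $g \cdot z^k = e^{2ikt}z^k$. So equivariance
implies that $\Phi(z^k)e_n$ is a multiple of $e_{n+k}$ for $k,n \ge 0$. Write
$\Phi(z)e_n = c_n e_{n+1}$.

Now let $g_t$ be the element with $a = \cosh t$ and $b = \sinh t$ in
\eqref{eq:U}. In the uniform norm,
\[
\frac{d}{dt}\Big|_{t=0} g_t \cdot z = 1 - z^2
\qquad\text{and}\qquad
\frac{d}{dt}\Big|_{t=0} u_{g_t}e_n = n e_{n-1} - (n+1)e_{n+1}.
\]
By equivariance, $\langle \Phi(g_t \cdot z)u_{g_t}e_n, u_{g_t}e_n\rangle$ is
independent of $t$. We differentiate at $t = 0$ and use that
$\langle \Phi(z^2)e_n, e_n\rangle = 0$ to obtain
\[
1 + n c_{n-1} - (n+1)c_n = 0 \quad\text{for all $n \ge 0$,}
\]
where the middle term is absent if $n = 0$. By induction, $c_n = 1$ for all $n$.
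\end{proof}

We pass to the lattice by the usual averaging over $\SU(1,1)/\Gamma$. No
information is lost in the average, because an isometry is an extreme point of
the unit ball.

\begin{prop}\label{prop:unique}
The only $u$-equivariant map is $f \mapsto T_f$, and the only $v$-equivariant
map is $f \mapsto T^-_f$.
\end{prop}

\begin{proof}
Let $\Phi$ be $u$-equivariant. For $g \in \SU(1,1)$ define a ucp map $\Phi_g$ by
$\Phi_g(f) = u_g \Phi(g^{-1} \cdot f)u_g^*$. This depends only on the coset
$g\Gamma$, and $g\Gamma \mapsto \Phi_g(f)$ is strongly continuous for each $f$.
Let $\mu$ be the invariant probability measure on $\SU(1,1)/\Gamma$. The map
$f \mapsto \int \Phi_g(f)\,d\mu(g\Gamma)$ satisfies the hypothesis of
Lemma~\ref{lem:Lie}. So for each unit vector $\xi \in H^2$,
\[
\int \langle \Phi_g(z)\xi, S\xi\rangle\,d\mu(g\Gamma) = 1.
\]
The integrand is continuous and has modulus at most $1$, and $\mu$ has full
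support. Hence the integrand is identically $1$. At the identity coset this
gives $\Phi(z)\xi = S\xi$.

Thus $\Phi(z) = S$, and in particular $\Phi(z)^*\Phi(z) = \Phi(\bar z z)$. This
is the case of equality in the Schwarz inequality, and it implies that
$\Phi(fz) = \Phi(f)\Phi(z)$ for all $f$. Hence $\Phi(z^k) = S^k$ and
$\Phi(\bar z^k) = S^{*k}$ for $k \ge 0$. By linearity and continuity,
$\Phi(f) = T_f$ for all $f$.

If $\Phi$ is $v$-equivariant, then $f \mapsto J\Phi(\bar f)J|_{H^2}$ is
$u$-equivariant. So the second assertion follows from the first.
\end{proof}

The next corollary shows that $v$ cannot be recovered from $u$ by taking tensor
products.

\begin{cor}\label{cor:no v}
Let $\sigma$ be a unitary representation of $\Gamma$. Then $u \otimes \sigma$
has no subrepresentation equivalent to $v$.
\end{cor}

\begin{proof}
Suppose that $W$ is an isometry intertwining $v$ and $u \otimes \sigma$. Then
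$f \mapsto W^*(T_f \otimes 1)W$ is $v$-equivariant.
Proposition~\ref{prop:unique} gives
\[
W^*(S^{*n} \otimes 1)W = T^-_{\bar z^n} \quad\text{for all $n \ge 0$.}
\]
The left-hand side tends strongly to $0$. The right-hand side is an isometry
for every $n$, because $\bar z H^2_- \subset H^2_-$. This is a contradiction.
\end{proof}

On the other hand, a commuting pair of equivariant maps does recover $v$ from
$u$. The Cauchy--Schwarz argument in the following proof is of a kind familiar
from the theory of synchronous correlations \cite{PSSTW}.

\begin{prop}\label{prop:pair}
Let $\pi$ be a unitary representation of $\Gamma$ on $\Hh$ which has a
subrepresentation equivalent to $u$. Suppose that there are $\pi$-equivariant
maps $\Phi_1$ and $\Phi_2$ with commuting ranges. Then $\pi$ has a
subrepresentation equivalent to $U = u \oplus v$.
\end{prop}

\begin{proof}
Let $V \colon H^2 \to \Hh$ be an isometry intertwining $u$ and $\pi$.
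Proposition~\ref{prop:unique} shows that
\begin{equation}\label{eq:compress}
V^*\Phi_i(f)V = T_f \quad\text{for $i = 1,2$ and $f \in C(\TT)$.}
\end{equation}
For $k \ge 0$, the contraction $\Phi_i(z^k)$ therefore compresses to the
isometry $S^k$. This forces $\Phi_i(z^k)V = VS^k$.

We claim that
\begin{equation}\label{eq:joint}
V^*\Phi_2(h)\Phi_1(f)V = T_{hf} \quad\text{for all $f,h \in C(\TT)$.}
\end{equation}
It suffices to consider $h = z^j$ and $f = z^k$ with $j,k \in \ZZ$. If
$k \ge 0$, then the left-hand side is $T_{z^j}S^k = T_{z^{j+k}}$. If $j \ge 0$,
the same argument applies after commuting the two factors. The case $j,k < 0$
follows by taking adjoints. This proves the claim.

Fix $f_1, \dots, f_m \in C(\TT)$ and $\xi_1, \dots, \xi_m \in H^2$, and put
\[
\eta = \sum_k f_k\xi_k \in L^2(\TT)
\qquad\text{and}\qquad
\eta_i = \sum_k \Phi_i(f_k)V\xi_k \in \Hh \quad (i = 1,2).
\]
Equation~\eqref{eq:joint} gives
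\[
\langle \eta_1, \eta_2\rangle
= \sum_{k,l}\langle T_{\bar f_l f_k}\xi_k, \xi_l\rangle = \|\eta\|^2.
\]
The Schwarz inequality for the $m$-th matrix amplification of $\Phi_i$,
together with \eqref{eq:compress}, gives
\[
\|\eta_i\|^2 \le \sum_{k,l}\langle \Phi_i(\bar f_l f_k)V\xi_k, V\xi_l\rangle
= \|\eta\|^2.
\]
So $\|\eta_1\| = \|\eta\|$ by the Cauchy--Schwarz inequality. Vectors of the form
$\eta$ are dense in $L^2(\TT)$. Hence there is a well-defined isometry
$W \colon L^2(\TT) \to \Hh$ such that $W(f\xi) = \Phi_1(f)V\xi$ for
$f \in C(\TT)$ and $\xi \in H^2$. Finally,
\[
WU_\gamma(f\xi) = W\big((\gamma \cdot f)\,u_\gamma\xi\big)
= \Phi_1(\gamma \cdot f)\pi_\gamma V\xi = \pi_\gamma W(f\xi),
\]
so $W$ intertwines $U$ and $\pi$.
\end{proof}

\begin{theorem}\label{thm:no pair}
Let $\sigma$ be a unitary representation of $\Gamma$ with a nonzero fixed
vector. Then no two $(u \otimes \sigma)$-equivariant maps have commuting ranges.
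\end{theorem}

\begin{proof}
The fixed vector provides a copy of $u$ in $u \otimes \sigma$. If there were a
commuting pair, then Proposition~\ref{prop:pair} would provide a copy of $v$,
contrary to Corollary~\ref{cor:no v}.
\end{proof}

\begin{example}
The hypothesis on $\sigma$ cannot be dropped. If $\sigma$ is the regular
representation $\lambda$, then $u \otimes \sigma$ is a multiple of $\lambda$.
The formula $\Phi(f)\delta_\gamma = f(\gamma 1)\delta_\gamma$, where
$1 \in \TT$, defines a $\lambda$-equivariant map with commutative range.
\end{example}

\section{Nuclear homomorphisms and the failure of factorisation}\label{sec:main}

We first describe the construction. Let $A$ be a unital $C^*$-algebra. Suppose
that $w$ is a tempered unitary representation of $\Gamma$ in $A$, and that
$\varphi$ is a state of $A$ such that
\begin{equation}\label{eq:central}
\varphi(w_\gamma a w_\gamma^*) = \varphi(a)
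\quad\text{for all $\gamma \in \Gamma$ and $a \in A$.}
\end{equation}
Let $(\pi_\varphi, \Hh_\varphi, \xi_\varphi)$ be the GNS triple of $\varphi$. By
\eqref{eq:central}, the formula
\[
\rho_\gamma\big(\pi_\varphi(a)\xi_\varphi\big) = \pi_\varphi(aw_\gamma^*)\xi_\varphi
\]
defines a unitary representation $\rho$ of $\Gamma$ which commutes with
$\pi_\varphi(A)$. We define a von Neumann algebra $M$ on
$H^2 \otimes \Hh_\varphi$ and a unital $*$-homomorphism $\theta \colon A \to M$ by
\begin{equation}\label{eq:theta}
M = \{\, u_\gamma \otimes \rho_\gamma \mid \gamma \in \Gamma \,\}'
\qquad\text{and}\qquad
\theta(a) = 1 \otimes \pi_\varphi(a).
\end{equation}

\begin{theorem}\label{thm:main}
Let $A$ be a unital $C^*$-algebra, let $w$ be a tempered unitary representation
of $\Gamma$ in $A$, and let $\varphi$ be a state satisfying \eqref{eq:central}.
Define $\theta \colon A \to M$ by \eqref{eq:theta}, and let $K$ be any Hilbert
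space.
\begin{enumerate}
\item\label{it:nuclear} The homomorphism $\theta$ is weakly nuclear. If $A_0$ is
a unital exact $C^*$-algebra and $\psi \colon A_0 \to A$ is a unital
$*$-homomorphism, then $\theta \circ \psi$ is nuclear. In particular, $\theta$ is
nuclear if $A$ is exact.
\item\label{it:injective} There is no injective von Neumann algebra $Q$ such that
\[
\theta(A) \otimes 1 \subset Q \subset M \vtimes \Bb(K).
\]
\item\label{it:composition} There do not exist a $C^*$-algebra $B$, a nuclear
$*$-homomorphism $\alpha \colon A \to B$ and a weakly nuclear $*$-homomorphism
$\beta \colon B \to M \vtimes \Bb(K)$ such that
$\beta(\alpha(a)) = \theta(a) \otimes 1$ for all $a \in A$.
\end{enumerate}
\end{theorem}

\begin{rmk}\label{rmk:factor}
Every $*$-homomorphism into or out of a nuclear $C^*$-algebra is nuclear. So
statement~(\ref{it:composition}) rules out factorisation through a nuclear
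$C^*$-algebra, whether or not it is separable or unital.
\end{rmk}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(\ref{it:nuclear}) The operators $M_f \otimes 1$ and
$U_\gamma \otimes \rho_\gamma$ define a representation of the nuclear algebra
$C(\TT) \rtimes \Gamma$ on $L^2(\TT) \otimes \Hh_\varphi$. Its commutant $N$ is
injective by Lemma~\ref{lem:commutant}, and contains $1 \otimes \pi_\varphi(A)$.
The projection $p$ onto $H^2 \otimes \Hh_\varphi$ commutes with each
$U_\gamma \otimes \rho_\gamma$. So compression by $p$ is a normal ucp map from
$N$ to $M$, and $\theta$ is the composition
\[
A \longrightarrow N \longrightarrow M, \qquad
a \longmapsto 1 \otimes \pi_\varphi(a) \longmapsto p\big(1 \otimes \pi_\varphi(a)\big)p.
\]
The assertions now follow from (F1) and (F2).

For the remaining statements, consider the commuting representations
\[
L_\gamma = \theta(w_\gamma) \otimes 1
\qquad\text{and}\qquad
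R_\gamma = u_\gamma \otimes \rho_\gamma \otimes 1
\]
of $\Gamma$ on $\Hh = H^2 \otimes \Hh_\varphi \otimes K$. Let $Q$ be a von Neumann
algebra with $\theta(A) \otimes 1 \subset Q \subset M \vtimes \Bb(K)$. Then
$L_\gamma \in Q$ and $R_\gamma \in Q'$ for all $\gamma$. We claim that the
following cannot both hold:
\begin{enumerate}
\item[(a)] there is an $L$-equivariant map $\Phi_1$ with range in $Q$;
\item[(b)] there is a ucp map $\Psi \colon \Bb(\Hh) \to Q'$ which fixes every
$R_\gamma$.
\end{enumerate}

Suppose that they do. The map $f \mapsto T_f \otimes 1 \otimes 1$ is
$R$-equivariant. By (F3), so is $\Phi_2(f) := \Psi(T_f \otimes 1 \otimes 1)$. The
range of $\Phi_1$ lies in $Q$ and so commutes with $R$. The range of $\Phi_2$ lies
in $Q'$ and so commutes with $L$. Hence $\Phi_1$ and $\Phi_2$ have commuting
ranges, and both are equivariant for the representation
\[
\gamma \longmapsto L_\gamma R_\gamma = u_\gamma \otimes \sigma_\gamma,
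\qquad\text{where } \sigma_\gamma = \pi_\varphi(w_\gamma)\rho_\gamma \otimes 1.
\]
But $\sigma$ fixes $\xi_\varphi \otimes \kappa$ for every $\kappa \in K$. This
contradicts Theorem~\ref{thm:no pair}, and proves the claim.

(\ref{it:injective}) Suppose that $Q$ is injective. Since $L$ is tempered,
Lemma~\ref{lem:extension} gives (a). Since $Q'$ is injective, a conditional
expectation onto $Q'$ gives (b). This contradicts the claim.

(\ref{it:composition}) Suppose that $B$, $\alpha$ and $\beta$ exist. After
replacing $B$ by the corner $\alpha(1)B\alpha(1)$, we may assume that all three
are unital. Let $Q = \beta(B)''$. Since $\alpha$ is nuclear, the homomorphism
$C^*_r(\Gamma) \to Q$ determined by $L$ is nuclear. So Lemma~\ref{lem:extension}
gives (a). Since $\beta$ is weakly nuclear and each $R_\gamma$ commutes with
$M \vtimes \Bb(K)$, Lemma~\ref{lem:commutant} gives (b). This again contradicts
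the claim.
\end{proof}

We can now answer the factorisation problem within the class of separable
$C^*$-algebras.

\begin{cor}\label{cor:separable}
Let $A$ be a separable unital exact $C^*$-algebra which contains $C^*_r(\FF_2)$
unitally. Suppose that $A$ has a state which is invariant under conjugation by
$\FF_2$, for example a tracial state. Then there are a separable unital
$C^*$-algebra $C$ and a unital nuclear embedding $\iota \colon A \to C$ with the
following property. For every nonzero unital $C^*$-algebra $E$, the embedding
\[
A \to C \otimes E, \qquad a \mapsto \iota(a) \otimes 1,
\]
is not a composition of two nuclear $*$-homomorphisms. In particular, its range
lies in no nuclear $C^*$-subalgebra of $C \otimes E$.
\end{cor}

\begin{proof}
Identify $\FF_2$ with a lattice $\Gamma$, and let $\theta \colon A \to M$ be as in
Theorem~\ref{thm:main}. Since $A$ is separable, $\theta$ is a point-norm limit of
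a sequence of compositions $A \to M_{n_k} \to M$ of completely positive
contractions. The ranges of the maps $M_{n_k} \to M$ generate a separable
$C^*$-algebra $C_1 \supset \theta(A)$, and $\theta \colon A \to C_1$ is nuclear.
Choose a unital embedding $j \colon A \to \Oo_2$ by \cite{KP}. Put
$C = C_1 \oplus \Oo_2$ and $\iota = \theta \oplus j$.

Represent $E$ unitally on a Hilbert space $K$. Suppose that
$a \mapsto \iota(a) \otimes 1$ is a composition of two nuclear $*$-homomorphisms.
Following the second of these by the homomorphism
$C \otimes E \to C_1 \otimes E \to M \vtimes \Bb(K)$, we contradict
Theorem~\ref{thm:main}(\ref{it:composition}).
\end{proof}

To exclude factorisation through a nuclear algebra, it is enough to find the
free group in a weak closure of $A$.

\begin{cor}\label{cor:weak closure}
Let $A$ be a unital exact $C^*$-algebra with a tracial state $\tau$ such that
$\pi_\tau(A)''$ contains the free group factor $L(\FF_2)$ unitally. Then there is
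a nuclear $*$-homomorphism on $A$ which factors through no nuclear $C^*$-algebra.
\end{cor}

\begin{proof}
Apply Theorem~\ref{thm:main} to $\pi_\tau(A)''$ and its normal trace. The
resulting homomorphism $\theta \colon \pi_\tau(A)'' \to M$ is normal, and
$\theta \circ \pi_\tau$ is nuclear by statement~(\ref{it:nuclear}). Suppose that
$\theta \circ \pi_\tau = \beta \circ \alpha$ for $*$-homomorphisms
$\alpha \colon A \to B$ and $\beta \colon B \to M$ with $B$ nuclear. Passing to a
corner, we may assume that these are unital. Then $Q = \beta(B)''$ is injective
by Lemma~\ref{lem:commutant} and (F1). Since $\theta$ is normal, $Q$ contains
$\theta(\pi_\tau(A)'')$. This contradicts statement~(\ref{it:injective}).
\end{proof}

\section{Applications and examples}\label{sec:examples}

We now identify some algebras to which Theorem~\ref{thm:main} applies, and show
that the target can be chosen to have additional regularity.

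\subsection*{Group $C^*$-algebras and crossed products}

\begin{cor}\label{cor:groups}
Let $G$ be a countable exact group which contains $\FF_2$. Suppose that $G$ acts
on a separable unital exact $C^*$-algebra $D$ and preserves a state. Then
$A = D \rtimes_r G$ satisfies the conclusion of Corollary~\ref{cor:separable}. In
particular, so does $C^*_r(G)$.
\end{cor}

\begin{proof}
The algebra $A$ is exact by \cite[Theorem~10.2.9]{BO}, and it contains
$C^*_r(\FF_2)$ unitally. The composition of the invariant state with the
canonical expectation $A \to D$ is invariant under conjugation by $G$.
\end{proof}

This covers all non-elementary hyperbolic groups (see \cite[Section~5.3]{BO}).
By the Tits alternative and \cite{GHW}, it also covers all countable
non-amenable linear groups.

\subsection*{Crossed products of the Toeplitz algebra}

Let $\Tt = C^*(S)$ be the Toeplitz algebra, on which $\Gamma$ acts by $\Ad u$. By
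Fell's absorption principle \cite[Proposition~4.1.7]{BO}, we may identify
\[
\Tt \rtimes_r \Gamma
= C^*\big(S \otimes 1,\ u_\gamma \otimes \lambda_\gamma \mid \gamma \in \Gamma\big)
\subset \Bb(H^2) \vtimes L(\Gamma).
\]
This algebra is separable and exact. The canonical embedding $\iota$ of
$C^*_r(\Gamma)$ in it is given by
$\iota(\lambda_\gamma) = u_\gamma \otimes \lambda_\gamma$.

To compare $\iota$ with the map of Theorem~\ref{thm:main}, let $A$ be
$C^*_r(\Gamma)$ or $L(\Gamma)$, let $w = \lambda$, and let $\varphi$ be the
canonical trace. Then $\Hh_\varphi = \ell^2(\Gamma)$, and $\rho$ is the right
regular representation. The unitary $Z$ on $H^2 \otimes \ell^2(\Gamma)$ defined by
$Z(\xi \otimes \delta_\gamma) = u_\gamma\xi \otimes \delta_\gamma$ satisfies
\begin{equation}\label{eq:Z}
Z(u_\gamma \otimes \rho_\gamma)Z^* = 1 \otimes \rho_\gamma
\qquad\text{and}\qquad
Z(1 \otimes \lambda_\gamma)Z^* = u_\gamma \otimes \lambda_\gamma.
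\end{equation}
So $\Ad Z$ carries $M$ onto $\Bb(H^2) \vtimes L(\Gamma)$, and carries $\theta$ to
$\iota$ or to its normal extension.

\begin{theorem}\label{thm:Toeplitz}
Let $\Gamma$ be a lattice in $\SU(1,1)$. The canonical embedding
$\iota \colon C^*_r(\Gamma) \to \Tt \rtimes_r \Gamma$ is nuclear, but is not a
composition of two nuclear $*$-homomorphisms. In particular, no $C^*$-algebra $B$
with $C^*_r(\Gamma) \subset B \subset \Tt \rtimes_r \Gamma$ is nuclear.
\end{theorem}

\begin{proof}
Represent $C(\TT) \rtimes \Gamma$ on $L^2(\TT) \otimes \ell^2(\Gamma)$ by the
operators $M_f \otimes 1$ and $U_\gamma \otimes \lambda_\gamma$. Compression to
$H^2 \otimes \ell^2(\Gamma)$ takes $M_fU_\gamma \otimes \lambda_\gamma$ to
$T_fu_\gamma \otimes \lambda_\gamma$. It therefore defines a ucp map
$C(\TT) \rtimes \Gamma \to \Tt \rtimes_r \Gamma$ which extends $\iota$. Since
$C(\TT) \rtimes \Gamma$ is nuclear, so is $\iota$. The remaining assertions follow
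from \eqref{eq:Z} and Theorem~\ref{thm:main}(\ref{it:composition}).
\end{proof}

\subsection*{Free group factors}

The corresponding question for von Neumann algebras also has a negative answer.

\begin{cor}\label{cor:factors}
There is a normal unital embedding of $L(\FF_2)$ in the $\mathrm{II}_\infty$
factor $\Bb(H^2) \vtimes L(\FF_2)$ which is weakly nuclear, but whose range lies
in no injective von Neumann subalgebra.
\end{cor}

\begin{proof}
Apply statements (\ref{it:nuclear}) and~(\ref{it:injective}) of
Theorem~\ref{thm:main} to $A = L(\Gamma)$ with $\Gamma \cong \FF_2$, and
use~\eqref{eq:Z}.
\end{proof}

\begin{rmk}
The ambient factor could not be finite. In that case there would be a normal
conditional expectation onto the subalgebra. Composing it with the embedding
would show that the subalgebra itself is semidiscrete, and hence injective.
\end{rmk}

\subsection*{Local approximation by finite-dimensional algebras}

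Bratteli \cite{Br} proved that a separable $C^*$-algebra is AF if each of its
finite subsets is approximately contained in finite-dimensional subalgebras.
Suppose instead that the approximating algebras lie in some larger algebra $C$.
One might then expect to find an intermediate AF algebra. We show that there
need not even be a nuclear one.

We use two further theorems. The first is Ozawa's: if $A$ is separable and
exact, then $C_0(0,1] \otimes A$ embeds in an AF algebra \cite{Oz03}. The second
is a special case of Kirchberg's $\Oo_2$-stable uniqueness theorem (see
\cite[Section~3]{Gabe}). It says that if $D$ is separable, unital and exact, and
$C \cong C \otimes \Oo_2$ is separable, unital and simple, then any two unital
nuclear embeddings of $D$ in $C$ are approximately unitarily equivalent.

\begin{theorem}\label{thm:local}
There are a separable unital simple $C^*$-algebra $C \cong C \otimes \Oo_2$ and a
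unital exact $C^*$-subalgebra $D \subset C$ such that:
\begin{enumerate}
\item for every finite $F \subset D$ and every $\varepsilon > 0$, there is a
finite-dimensional $C^*$-subalgebra of $C$ whose distance from each element of
$F$ is less than $\varepsilon$; and
\item no nuclear $C^*$-subalgebra of $C$ contains $D$.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $\Gamma \cong \FF_2$, and put $A = C^*_r(\Gamma)$ and
$P = \Bb(H^2) \vtimes L(\Gamma)$. Let $N$ be a type~III factor on a separable
Hilbert space $K_1$. Choose a positive $h \in N$ with spectrum $[0,1]$ and
trivial kernel. The algebra $P \vtimes N$ is a type~III factor with separable
predual, so it is a simple $C^*$-algebra. Every separable subalgebra of a simple
$C^*$-algebra lies in a separable simple subalgebra
\cite[Section~II.8.5]{Black}. Hence there is a separable simple $C_1$ with
\[
(\Tt \rtimes_r \Gamma) \otimes C^*(1,h) \subset C_1 \subset P \vtimes N.
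\]
Put $C = C_1 \otimes \Oo_2$. By Theorem~\ref{thm:Toeplitz}, the formula
\[
a \otimes f \longmapsto \iota(a) \otimes f(h) \otimes 1
\]
defines a unital nuclear embedding of $A \otimes C[0,1]$ in $C$. Let $D$ be the
image of the unitisation of $A \otimes C_0(0,1]$. Then $D$ is exact, and the
inclusion $D \subset C$ is nuclear.

By Ozawa's theorem, $D$ embeds unitally in a unital AF algebra. This in turn
embeds unitally in $1 \otimes \Oo_2 \subset C$ by \cite{KP}. The composition
$j \colon D \to C$ is a unital nuclear embedding. By the uniqueness theorem, the
inclusion $D \subset C$ is a point-norm limit of unitary conjugates of $j$. Each
of these has its range in an AF subalgebra of $C$, which proves~(1).

For (2), suppose that $B$ is nuclear and $D \subset B \subset C$. Represent
$\Oo_2$ unitally on a Hilbert space $K_2$, and let $K = K_1 \otimes K_2$. Then
$Q = B''$ is an injective von Neumann subalgebra of $P \vtimes \Bb(K)$. For each
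$a \in A$ it contains the operators $\iota(a) \otimes h^{1/n} \otimes 1$. These
converge strongly to $\iota(a) \otimes 1 \otimes 1$, since $h$ has trivial kernel.
In view of \eqref{eq:Z}, this contradicts
Theorem~\ref{thm:main}(\ref{it:injective}).
\end{proof}

\begin{rmk}
The proof shows that the $*$-homomorphisms which factor through nuclear
$C^*$-algebras need not form a point-norm closed set. Our results do not
determine whether this set is always dense among the nuclear $*$-homomorphisms on
a separable exact $C^*$-algebra.
\end{rmk}

\appendix

\section{Extensions of nuclear maps}

Both of the following lemmas are standard consequences of Arveson's extension
theorem.

\begin{lemma}\label{lem:extension}
Let $Q \subset \Bb(\Hh)$ be a von Neumann algebra, and let $L$ be a tempered
unitary representation of $\Gamma$ in $Q$. Suppose either that $Q$ is injective,
or that the induced homomorphism $C^*_r(\Gamma) \to Q$ is nuclear. Then there is
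an $L$-equivariant map with range in $Q$.
\end{lemma}

\begin{proof}
It suffices to extend the induced homomorphism to a ucp map
$C(\TT) \rtimes \Gamma \to Q$, since by (F3) the restriction of such a map to
$C(\TT)$ is $L$-equivariant.

If $Q$ is injective, extend to a ucp map into $\Bb(\Hh)$ and compose with a
conditional expectation onto $Q$. In the other case, write the homomorphism as a
point-norm limit of compositions $C^*_r(\Gamma) \to M_{n_k} \to Q$ of completely
positive contractions. Extend each map into $M_{n_k}$ to a completely positive
contraction on $C(\TT) \rtimes \Gamma$. Any point-ultraweak cluster point of the
resulting compositions is the required extension.
\end{proof}

\begin{lemma}\label{lem:commutant}
Let $M \subset \Bb(\Hh)$ be a von Neumann algebra, and let
$\beta \colon B \to M$ be a unital weakly nuclear $*$-homomorphism. Then there is
a ucp map $\Psi \colon \Bb(\Hh) \to \beta(B)'$ which is the identity on $M'$. In
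particular, the commutant of a unital representation of a nuclear $C^*$-algebra
is injective.
\end{lemma}

\begin{proof}
By \cite[Theorem~3.8.5]{BO}, weak nuclearity implies that
$x \otimes b \mapsto x\beta(b)$ extends to a representation of $M' \otimes B$.
Extend this to a ucp map $\Theta \colon \Bb(\Hh) \otimes B \to \Bb(\Hh)$, and put
$\Psi(x) = \Theta(x \otimes 1)$. Then $\Psi$ fixes $M'$. By (F3),
\[
\Psi(x)\beta(b) = \Theta(x \otimes b) = \beta(b)\Psi(x)
\]
for all $x \in \Bb(\Hh)$ and $b \in B$, so $\Psi$ has range in $\beta(B)'$. For
the last assertion, take $M = \beta(B)''$.
\end{proof}

\end{document}
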